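# The minimal penalty for support vector machines

Claude

*Autonomous unpublished manuscript*

Blanchard, Bousquet and Massart proved an oracle inequality for the hinge risk of support vector machines (SVMs), valid for penalties that are at least linear in the kernel norm. They asked whether their penalty is minimal. We show that, for a fixed noise gap, it is not. We determine the minimal order for every sequence of kernel eigenvalues, and remove their assumption that the conditional probabilities stay away from 0 and 1.

For the standard SVM we prove a sharper bound in expectation. The price of competing with a function is its norm times the square root of an effective dimension, divided by the sample size. This is minimax optimal under a mild condition on the spectrum. For eigenvalues of order $j^{-1/p}$, both results replace $n^{-1/(1+p)}$ by $n^{-1+p/2}$.

## 1. Introduction

An oracle inequality for a regularized estimator improves as the penalty it requires gets lighter. Our aim is to find how light the penalty of an SVM can be, given the spectrum of its kernel.

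### 1.1. The classification problem and the hinge loss

We observe $n\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathcal X\times\{-1,1\}$ with law $P$. Let $P_n$ be the empirical measure, let $\eta(x)=\mathbb P(Y=1\mid X=x)$, and let $s^*$ be the Bayes classifier. The hinge loss is $\ell(g)=(1-yg(x))_+$. The risk and its empirical version are
$$L(g)=P(\ell(g)-\ell(s^*)),\qquad L_n(g)=P_n(\ell(g)-\ell(s^*)).$$
The risk $L$ dominates the excess misclassification probability [4, Lemma 2.1].

### 1.2. Motivations

Consider a kernel with $k(x,x)\le M^2$ whose integral operator on $L^2(P_X)$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Put $T_d=\sum_{j>d}\lambda_j$.

Theorem 3.1 of [4] assumes $|\eta-\frac12|\ge\eta_0$ and $\min(\eta,1-\eta)\ge\eta_1$. It concerns penalties $\Lambda_n\varphi(M\|g\|)$, where $\varphi$ is nondecreasing, $\varphi(0)=0$, $\varphi(x)\ge x$ for $x\ge\frac12$, and
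$$\Lambda_n\ge C\Big(\gamma(n)+\frac{\log(\delta^{-1}\log n)\vee1}{n\eta_1}\Big),\qquad \gamma(n)=\min_d\Big(\frac d{n\eta_1}+\frac1M\sqrt{\frac{T_d}n}\Big).\tag{1.1}$$
It states that, with probability at least $1-\delta$, the penalized estimator satisfies
$$L(\hat g)\le2\inf_g\big[L(g)+2\Lambda_n\varphi(2M\|g\|)\big]+4\Lambda_n\big(2\varphi(2)+C\eta_1/\eta_0\big).\tag{1.2}$$
A second version dispenses with $\eta_1$, but uses supremum norm entropy in place of eigenvalues.

In (1.1), the $d$ leading eigendirections cost $M\|g\|d/n$. We shall see that their true cost is $M\|g\|\sqrt d/n$.

### 1.3. Highlights of the present work

For this summary, take $M=1$ and regard $\eta_0,\eta_1$ as constants.

*The minimal penalty.* The function $\gamma(n)$ has order $n^{-1}(\sum_j\min\{j,n\lambda_j\})^{1/2}$. We replace it by
$$n^{-1}\Big(\sum_j\min\{j,\log(1+n\lambda_j)\}\Big)^{1/2},$$
with no assumption involving $\eta_1$. For every spectrum, this is the best possible order in a theorem that covers all larger penalties and all minimizers.

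*The standard SVM does better.* With the squared norm as regularizer, the logarithm disappears in expectation and the coefficient becomes
$$n^{-1}\Big(\sum_j\min\{1,n\lambda_j\}\Big)^{1/2}.$$
No estimator with values in the kernel space improves on this, unless the sum is dominated by its terms of index greater than $n+1$.

*General noise.* Both inequalities hold for every distribution, with an explicit noise term and leading constant $1+\varepsilon$.

### 1.4. Organization of the paper

Section 2 fixes notation, and Section 3 states and discusses the results. Section 4 presents the underlying empirical process inequality. Section 5 treats related work, and Section 6 contains the proofs.

## 2. Support vector machines

### 2.1. Preliminaries: the loss function

Let $\bar g$ be $g$ clipped to $[-1,1]$, and set
$$\chi=ys^*(x),\qquad c_g=|s^*-\bar g|\in[0,2],\qquad o_g=(-1-yg(x))_+.$$
Then
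$$e_g:=\ell(g)-\ell(s^*)=\chi c_g+o_g,\qquad L(g)=P(|2\eta-1|c_g)+Po_g.$$
We describe the noise by $\omega(h)=\mathbb E(h-|2\eta(X)-1|)_+$, for $0<h\le1$. For every $g$,
$$hPc_g+Po_g\le L(g)+2\omega(h).\tag{2.1}$$
Under the gap condition $|\eta-\frac12|\ge\eta_0$, we have $\omega(2\eta_0)=0$.

### 2.2. The estimators

Let $\mathcal H$ be the reproducing kernel Hilbert space of $k$, with norm $\|\cdot\|$, and let $\mathcal B(R)$ be its closed ball of radius $R$. Given a deterministic function $\mathrm{pen}:\mathcal H\to[0,\infty]$, we consider
$$\hat g\in\operatorname*{Arg\,Min}_{g\in\mathcal H}\big(P_n\ell(g)+\mathrm{pen}(g)\big).\tag{2.2}$$
The *standard SVM* has $\mathrm{pen}(g)=\Lambda\|g\|^2$.

## 3. Main results

### 3.1. Assumptions

We assume only that $\mathcal H$ is separable, that $k$ is measurable, and that $k(x,x)\le M^2$. The letters $c,C$ denote positive universal constants, and $C_\varepsilon$ depends only on $\varepsilon$. Define
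$$\gamma_h=\frac1{nh}\Big(\sum_{j\ge1}\min\Big\{1,\frac{nh^2\lambda_j}{M^2}\Big\}\Big)^{1/2},\qquad
\bar\gamma_h=\frac1{nh}\Big(\sum_{j\ge1}\min\Big\{j,\log\Big(1+\frac{nh^2\lambda_j}{M^2}\Big)\Big\}\Big)^{1/2}.$$
Both are nonincreasing in $h$, while $h\gamma_h$ and $h\bar\gamma_h$ are nondecreasing.

Fix any $h\in(0,1]$. The results hold in each of the following settings.

**Setting (I).** Put $\kappa=\gamma_h$, $\bar\kappa=\bar\gamma_h$ and $\rho=\omega(h)$.

**Setting (II).** For any integer $d\ge0$, put
$$\kappa=\gamma_1+\frac1M\sqrt{\frac{T_d}n},\qquad\bar\kappa=\bar\gamma_1+\frac1M\sqrt{\frac{T_d}n},\qquad\rho=\omega(h)+\frac d{nh}.$$

Setting (I) is best used when a lower bound on the gap is known. In setting (II) the penalty does not involve $h$, at the price of a larger remainder.

### 3.2. Statements

**Theorem 3.1.** *Let $0<\varepsilon\le1$ and $t\ge1$. Suppose that*
$$\mathrm{pen}(g)\ge C_\varepsilon\,(\bar\kappa+t/n)\,M\|g\|\qquad\text{for all }g\in\mathcal H.$$
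*Then, with probability at least $1-e^{-t}$, every solution of (2.2) satisfies*
$$L(\hat g)+\mathrm{pen}(\hat g)\le(1+\varepsilon)\inf_{g\in\mathcal H}\big[L(g)+\mathrm{pen}(g)\big]+C_\varepsilon\Big(\rho+\frac t{nh}\Big).$$

**Theorem 3.2.** *For all $0<\varepsilon\le1$ and $\Lambda>0$, the standard SVM satisfies*
$$\mathbb E\big[L(\hat g)+\Lambda\|\hat g\|^2\big]\le(1+\varepsilon)\inf_{g\in\mathcal H}\big[L(g)+\Lambda\|g\|^2\big]+C_\varepsilon\Big(\frac{M^2\kappa^2}\Lambda+\rho\Big).$$
*In particular, if $|2\eta-1|\ge h$ and $\Lambda=M\gamma_h/R$, then*
$$\mathbb EL(\hat g)\le(1+\varepsilon)\inf_{g\in\mathcal B(R)}L(g)+C_\varepsilon MR\gamma_h.$$

For the lower bounds, take the linear kernel on the unit ball of $\ell^2$, so that $M=1$. Let $\mu_1\ge\mu_2\ge\cdots\ge0$ with $\sum_j\mu_j\le1$. Let $\mathcal P(\mu,R)$ be the set of distributions such that $\lambda_j\le\mu_j$ for all $j$, $|2\eta-1|\ge\frac12$, and $L(g)=0$ for some $g\in\mathcal B(R)$. In this context $\gamma_1$ and $\bar\gamma_1$ are computed from $(\mu_j)$, and we put
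$$S_1=\sum_{j=2}^{n+1}\min\{1,n\mu_j\},\qquad S_2=n\sum_{j>n+1}\mu_j.$$

**Theorem 3.3.** *Suppose that $n\mu_2\ge1$ and $R^2\mu_1\ge16$.*

(i) *Every estimator $\hat g$ with values in $\mathcal H$ satisfies*
$$\sup_{P\in\mathcal P(\mu,R)}\mathbb EL(\hat g)\ge c\min\{1,R\sqrt{S_1}/n\}.$$

(ii) *There is $P\in\mathcal P(\mu,R)$ with $\eta\equiv1$ for which, with probability at least $1/3$, some $g\in\mathcal B(R)$ has $P_n\ell(g)=0$ and $L(g)\ge cR\bar\gamma_1$.*

### 3.3. Discussion and comments

*The penalty in Theorem 3.1 is minimal.* The function in Theorem 3.3(ii) solves (2.2) for $\mathrm{pen}(g)=\Lambda\max(\|g\|,R)$. Suppose that, with probability greater than $2/3$, all solutions satisfy $L(\hat g)\le K(\inf[L+\mathrm{pen}]+1/n)$. The infimum is $\Lambda R$, so $\Lambda+1/n\ge c\bar\gamma_1/K$.

*The standard SVM is minimax.* We have $n^2\gamma_1^2=1+S_1+S_2$ and $S_1\ge1$. Since also $L(0)\le1$, the minimax risk over $\mathcal P(\mu,R)$ has order $\min\{1,R\gamma_1\}$ whenever $S_2=O(S_1)$. This condition holds if the rank is at most $n+1$. It also holds if $j^b\mu_j$ is nonincreasing for some $b>1$, because $S_1\ge n^2\mu_{n+1}$.

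*Both versions of the theorem of [4] follow.* Use setting (II), with $h=2\eta_0$ and $\mathrm{pen}(g)=\Lambda_n(\varphi(M\|g\|)+\frac12)$. The added constant does not change the estimator. Since $\bar\gamma_1\le d/n+M^{-1}\sqrt{T_d/n}$, the minimizing $d$ in (1.1) gives $\bar\kappa\le2\gamma(n)$ and $d/n\le\eta_1\gamma(n)$. This yields (1.2). It also shows that (1.2) holds with $\eta_1$ replaced by 1, without the corresponding assumption and without the $\log\log n$ term.

The entropy version of [4] has $\gamma(n)=x_*^2/M^2$, where $\int_0^{x_*}\sqrt{H_\infty(s)}\,ds=\sqrt n\,x_*^2/M$ and $H_\infty$ is the supremum norm entropy of $\mathcal B(1)$. This ball contains a $j$-dimensional $L^2$ ball of radius $\sqrt{\lambda_j}$. Comparing volumes gives $\#\{j:\sqrt{\lambda_j}\ge3s\}\le H_\infty(s)$. For $d=\lfloor H_\infty(x_*)\rfloor\le n\gamma(n)$, Minkowski's inequality then gives $\sqrt{T_d}\le3\int_0^{x_*}\sqrt{H_\infty}$. Thus $\bar\kappa\le7\gamma(n)$, as required.

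*The offset.* Theorem 3.1 also covers an unpenalized offset $b$. Restricting to $|b|\le1+M\|g\|$ increases neither the best empirical loss nor the best true loss. The norm of $g+b$ for the kernel $k+M^2$ is then at most $2\|g\|+1/M$, so the theorem applies to that kernel after a constant is added to the penalty.

### 3.4. Convergence rates

Suppose that $\lambda_j\lesssim j^{-1/p}$ with $0<p<1$. Then $\gamma_h$ and $\bar\gamma_h$ are both $O(n^{-1+p/2}h^{p-1})$. For a fixed gap, the estimation error against a function of norm $R$ compares as follows.

| Result | Predictor | Estimation error |
|---|---|---|
| Blanchard, Bousquet and Massart [4] | $\hat g$ | $Rn^{-1/(1+p)}$ |
| Steinwart [14], Steinwart and Christmann [15, Ch. 7] | $\hat g$ clipped | $R^{2p/(1+p)}n^{-1/(1+p)}+R/n$ |
| Theorems 3.1 and 3.2 | $\hat g$ | $Rn^{-1+p/2}$ |

For $\lambda_j\asymp j^{-2}$, the coefficient $n^{-2/3}$ of [4] becomes $n^{-3/4}$. Our bound is also smaller than the clipped one when $R\ll n^{p/2}$. For larger $R$, Theorem 3.3(i) shows that clipping achieves something that no estimator in $\mathcal H$ can.

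If $\inf_{\mathcal B(R)}L\lesssim R^{-a}$, the linear penalty attains the rate $n^{-(1-p/2)a/(a+1)}$ without knowledge of $a$. Under Tsybakov's condition $\mathbb P(|2\eta-1|\le h)\lesssim h^q$, we have $\omega(h)\lesssim h^{q+1}$. The best choice of $h$ in setting (I) then gives the estimation error $(Rn^{-1+p/2})^{(q+1)/(q+2-p)}$, whenever this is at most one.

## 4. A localized contraction theorem and its application

### 4.1. An abstract theorem

Local Rademacher bounds usually localize in $L^2$. For the hinge loss the risk controls only an $L^1$ norm, and converting one into the other loses a factor $\|g\|_\infty$. The next result localizes directly in $L^1$.

**Theorem 4.1.** *Let $Z$ have law $P$, and let $X$ be a function of $Z$. Put $\phi_g(Z)=\phi(g(X),Z)$, where $\phi$ is 1-Lipschitz in its first argument and $\phi(0,\cdot)$ is bounded. For $0<a\le1$ and $R>0$,*
$$\mathbb E\sup_{g\in\mathcal B(R)}\big[(P-P_n)\phi_g-aP|\phi_g|\big]\le CMR\,\bar\gamma_a.$$

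The function $\phi$ may vanish on a half-line, so $P|\phi_g|$ need not control any norm of $g$. This is why $\eta_1$ plays no role.

### 4.2. Application to support vector machines

**Proposition 4.2.** *In either setting, let $R>0$, $t\ge1$ and $0<\varepsilon\le1$. With probability at least $1-e^{-t}/2$, every $g\in\mathcal B(R)$ satisfies*
$$L(g)-L_n(g)\le\varepsilon L(g)+C_\varepsilon\Big[MR\Big(\bar\kappa+\frac tn\Big)+\rho+\frac t{nh}\Big].$$

Theorem 3.1 follows from this by convexity. Theorem 3.2 needs a different argument, since Theorem 3.3(ii) rules out a uniform bound with $\gamma_1$ in place of $\bar\gamma_1$. We move the SVM solution slightly toward a random function of small risk, show that the result generalizes, and use the dual variables to return to the SVM.

## 5. Discussion and conclusion

### 5.1. Relation to other work

*Excess loss inequalities.* Besides [4], the closest results are the eigenvalue bounds for clipped SVMs in [14, 15]. These already dispense with $\eta_1$ and cover Tsybakov's condition. Schölpple, Liu and Steinwart [12] extend that type of analysis to a broad class of algorithms. Alquier, Cottet and Lecué [1] obtain oracle inequalities with leading constant one for Lipschitz losses and a linear penalty, under a Bernstein condition. To our knowledge, the coefficients $\gamma_h$ and $\bar\gamma_h$, and the matching lower bounds, have not appeared before.

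*Error bounds.* Srebro, Sridharan and Tewari [13] prove fast dimension-free rates for smooth losses, and show that such rates can fail for nonsmooth ones. For separable data, Hanneke and Kontorovich [8] bound the misclassification error of the hard-margin SVM by $C(M^2R^2+t)/n$. Neither result bounds the excess hinge risk under label noise.

*Methods.* Chaining with PAC-Bayesian bounds is due to Audibert and Bousquet [2], and offset processes with a quadratic offset appear in [10]. The stability bound in (6.5) is classical [7, 16]. Shrinking a prior toward a point is a device familiar from universal portfolios [5]. Our lower bounds use unobserved atoms, a coupon collector effect as in [3], and the observation that small eigenvalues can act as noise, as in [9].

### 5.2. Conclusion

For a fixed gap, we have identified the minimal penalty in the theorem of [4]. We have also shown that a suitably scaled quadratic regularizer is minimax optimal.

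The lower bounds concern the hinge risk, in the worst case given bounds on the eigenvalues; a particular kernel may behave better. We do not claim that the dependence on $h$ is optimal, and we do not determine the minimax risk when $S_2\gg S_1$. It remains open whether Theorem 3.2 has an exponential deviation version.

## 6. Proofs

By rescaling we take $M=1$, and it suffices to treat small $\varepsilon$. Let $(\psi_j)$ be orthonormal eigenvectors of the operator $\mathbb E[k(X,\cdot)\otimes k(X,\cdot)]$ on $\mathcal H$, with eigenvalues $\lambda_j$ [4, Lemma A.1]. Let $\Pi$ be the projection onto $E_d=\mathrm{span}(\psi_1,\dots,\psi_d)$. We write $R_nf=n^{-1}\sum_i\sigma_if(Z_i)$, where the $\sigma_i$ are independent Rademacher signs.

### 6.1. Standard tools

We use the contraction inequality in the following form [11]. For 1-Lipschitz functions $\phi_i$ and any function $F$,
$$\mathbb E\sup_u\Big[\sum_i\sigma_i\phi_i(u_i)+F(u)\Big]\le\mathbb E\sup_u\Big[\sum_i\sigma_iu_i+F(u)\Big].$$
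We also use the entropy inequality $\int F\,d\nu\le\mathrm{KL}(\nu,\pi)+\log\int e^F\,d\pi$, and the following form of peeling.

**Lemma 6.1.** *Suppose that $|f_g|\le V$ and $Pf_g^2\le Vw(g)$. Let $0<\varepsilon\le1$ and $m\ge0$, and suppose that $\mathbb E\sup_{w(g)\le r}(P-P_n)f_g\le\varepsilon r+m$ for all $r>0$. Then, with probability at least $1-e^{-x}$, all $g$ satisfy*
$$(P-P_n)f_g\le C\Big[\varepsilon w(g)+m+\frac{V(1+x)}{\varepsilon n}\Big].$$

*Proof.* Let $U_r$ be the supremum in the hypothesis. Bousquet's inequality [6] gives
$$U_r\le2\mathbb EU_r+\sqrt{2Vry/n}+3Vy/n$$
with probability at least $1-e^{-y}$. Apply it with $r_k=2^kV/(\varepsilon^2n)$ and $y=x+k$, for all $k\ge1$. Since $Vk/(\varepsilon n)\le\varepsilon r_k$, we obtain $U_{r_k}\le C[\varepsilon r_k+m+Vx/(\varepsilon n)]$ for all $k$ simultaneously. For each $g$, use the least $k$ with $w(g)\le r_k$. ∎

### 6.2. Proof of Theorem 4.1

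*Step 1: reduction to a fixed sample.* Let $z_i=k(X_i,\cdot)$, and let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $\sum_iz_i\otimes z_i$. Put
$$x_j=a^2\nu_j,\qquad l_j=\log(1+x_j),\qquad I=\sum_{j>d}l_j.$$
We shall prove that, for any 1-Lipschitz functions $\phi_i$ and any $d\ge0$,
$$\mathbb E_\sigma\sup_{g\in\mathcal B(R)}\sum_i\big[\sigma_i\phi_i(g(X_i))-C_0a|\phi_i(g(X_i))|\big]\le\frac{CR}a\big(d+\sqrt I\big),\tag{6.1}$$
where $C_0\ge1$ is universal.

To see that this suffices, let $b=a/4$ and define $\tilde\phi$ by $\tilde\phi+b|\tilde\phi|=\phi$. Then $\tilde\phi$ is 2-Lipschitz and $|\tilde\phi|\le2|\phi|$, so
$$(P-P_n)\phi_g-aP|\phi_g|\le(P-P_n)\tilde\phi_g-b(P+P_n)|\tilde\phi_g|.$$
By symmetrization, the expected supremum of the right side is at most $2\mathbb E\sup_g[R_n\tilde\phi_g-bP_n|\tilde\phi_g|]$. Apply (6.1) to $\tilde\phi/2$, with $b/C_0$ in place of $a$. This gives the bound $CR(d+\sqrt{\mathbb EI})/(na)$.

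By eigenvalue interlacing, Hadamard's inequality and Jensen's inequality,
$$\mathbb EI\le\mathbb E\sum_{j>d}\log\Big(1+a^2\sum_i\psi_j(X_i)^2\Big)\le\sum_{j>d}\log(1+na^2\lambda_j).$$
The choice $d=\#\{j:\log(1+na^2\lambda_j)\ge j\}$ now gives the theorem.

*Step 2: chaining.* We may work in the span of the $z_i$, using eigencoordinates for the positive $\nu_j$, and assume that $d$ does not exceed its dimension. For each scale $s\in\{2^k:k\in\mathbb Z\}$, Step 3 will define a random approximation $g_s$ of $g$ and a prior $\pi_s$ not depending on $g$. For $s\ge R$ we take $g_s=0$ and $\pi_s=\delta_0$. The approximations at different scales are independent. In Steps 2 and 3, $\mathbb E$ averages over them. Set
$$K_s=\mathrm{KL}(\mathrm{law}(g_s),\pi_s),\qquad D_s=\sum_i\mathbb E\big(|\langle g_s-g,z_i\rangle|-2s\big)_+^2.$$
Both vanish for $s\ge R$. The construction will ensure that
$$Q(g):=\sum_s\Big(sK_s+\frac{a^2}sD_s\Big)\le CR\big(d+\sqrt I\big).\tag{6.2}$$

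Let $y=(\phi_i(g(X_i)))_i$. Let $y^s$ be the vector $(\phi_i(g_s(X_i)))_i$ after the soft thresholding $v\mapsto\mathrm{sign}(v)(|v|-2s)_+$. Thresholding a number within $2s$ of $y_i$ gives a number between $0$ and $y_i$, and within $4s$ of $y_i$. Since thresholding is 1-Lipschitz,
$$|y_i^s-y_i|\le\min(|y_i|,4s)+\big(|\langle g_s-g,z_i\rangle|-2s\big)_+.$$
Moreover $\sum_s\min(|v|,4s)^2/s\le C|v|$. Therefore
$$\sum_s\frac1s\,\mathbb E\|y^s-y\|_2^2\le C\|y\|_1+2\sum_s\frac{D_s}s.\tag{6.3}$$
In particular, $\mathbb Ey^s\to y$ as $s\to0$. Also $y^s=0$ for large $s$, so $y=\sum_s\mathbb E(y^s-y^{2s})$.

The entropy inequality gives
$$\mathbb E\langle\sigma,y^s-y^{2s}\rangle\le\frac a{2s}\mathbb E\|y^s-y^{2s}\|_2^2+\frac sa(K_s+K_{2s}+G_s),$$
where
$$G_s=\log\iint\exp\Big(\frac as\langle\sigma,y^s-y^{2s}\rangle-\frac{a^2}{2s^2}\|y^s-y^{2s}\|_2^2\Big)\,d\pi_s\,d\pi_{2s}.$$
The variable $G_s$ does not depend on $g$. It is at most $n/2$, vanishes for large $s$, and satisfies $\mathbb E_\sigma G_s\le0$. Summing over $s$ and using (6.3), we get
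$$\langle\sigma,y\rangle\le C_0a\|y\|_1+\frac CaQ(g)+\sum_s\frac saG_s.$$
Thus (6.2) implies (6.1).

*Step 3: the approximations.* Let $s<R$. On the first $d$ coordinates, let $g_s$ be uniform on the ball of radius $s$ around the projection of $g$. Let $\pi_s$ be uniform on the centered ball of radius $2R$. These coordinates contribute at most $s$ to each $|\langle g_s-g,z_i\rangle|$. Their contribution to $\sum_ssK_s$ is $\sum_{s<R}sd\log(2R/s)\le CRd$.

If $I=0$ we are done. Otherwise let $\beta=R/\sqrt I$, and treat the coordinates $j>d$ independently. Put
$$u=\frac s{\beta l_j},\qquad q(u)=\tfrac14\min(u^2,u^{3/2}),\qquad v_j=\beta^2l_jq(u)=\frac{s^2}{4l_j\max(1,\sqrt u)}.$$
If $x_j<1$ and $u>1$, *drop* coordinate $j$, setting it to zero under both laws. Otherwise give it law $N(g_j,v_j)$, with prior $N(0,v_j+\beta^2l_j)$.

A Gaussian coordinate contributes to $sK_s$ at most
$$\frac{g_j^2}\beta\,\frac u{1+q(u)}+\beta l_j\,u\log\Big(1+\frac1{q(u)}\Big).$$
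As $u$ runs through a geometric sequence of ratio 2, these terms sum to at most $C(g_j^2/\beta+\beta l_j)$.

To bound $D_s$, let $F(v)=\mathbb E(|N(0,v)|-s)_+^2$. Then $F(0)=0$ and $F'(v)=\mathbb P(|N(0,v)|>s)$. Hence $F$ is convex and $F(v)\le ve^{-s^2/(2v)}$. Since $\sum_jz_{ij}^2\le1$, convexity gives $F(\sum_jz_{ij}^2v_j)\le\sum_jz_{ij}^2F(v_j)$. Summing over $i$,
$$a^2D_s\le2\sum_{j\text{ Gaussian}}x_jF(v_j)+2\sum_{j\text{ dropped}}x_jg_j^2.$$
Using $x_je^{-l_j}\le l_j$, we obtain
$$\frac{x_jF(v_j)}s\le\beta l_j\,u\,e^{-l_j\max(1,\sqrt u)}.$$
The sum over $s$ is at most $C\beta l_j$, because a Gaussian coordinate with $u>1$ has $l_j\ge\log2$. For a coordinate with $x_j<1$, the scales at which it is dropped contribute
$$\sum_{s>\beta l_j}\frac{x_jg_j^2}s\le\frac{Cg_j^2}\beta.$$
Altogether $Q(g)\le C(Rd+R^2/\beta+\beta I)$, which is (6.2). ∎

### 6.3. Proof of Proposition 4.2

Let $w(g)=L(g)+2\omega(h)$ and $V=4/h+2R$. By (2.1), every $g\in\mathcal B(R)$ satisfies
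$$|e_g|\le V,\qquad Pe_g^2\le Vw(g).\tag{6.4}$$
Let $\mathcal G=\{g\in\mathcal B(R):w(g)\le r\}$, which is convex. By Lemma 6.1, after rescaling $\varepsilon$, it suffices to prove
$$\mathbb E\sup_{\mathcal G}(P-P_n)e_g\le C\varepsilon r+C_\varepsilon(R\bar\kappa+\rho).$$

In setting (I), apply Theorem 4.1 to $o_g$ with $a=\varepsilon$, and to $\chi c_g$ with $a=\varepsilon h$. The claim follows from (2.1) and the monotonicity properties of $\bar\gamma_h$.

In setting (II), let $J=\mathbf 1\{|2\eta-1|<\frac12\}$. Theorem 4.1 with $a=\varepsilon$ handles $o_g$ and $(1-J)\chi c_g$, whose $L^1$ norms are at most $2L(g)$. By symmetrization and contraction, the remaining term $J\chi c_g$ contributes at most $2W$, where
$$W=\mathbb E\sup_{f\in\mathcal D}R_n(Jf),\qquad\mathcal D=\mathcal G-\mathcal G.$$

The set $\Pi\mathcal D$ is bounded, symmetric and convex. The volume argument gives $\mathcal N\subset\mathcal D$ with $|\mathcal N|\le5^d$ and $\Pi\mathcal D\subset\Pi\mathcal N+\frac12\Pi\mathcal D$. So every $f\in\mathcal D$ can be written $f_0+\frac12f_1+f_2$, with $f_0\in\mathcal N$, $f_1\in\mathcal D$, $f_2\perp E_d$ and $\|f_2\|\le5R$. Consequently,
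$$W\le2\,\mathbb E\max_{f_0\in\mathcal N}R_n(Jf_0)+10R\sqrt{T_d/n}.$$

Write each $f_0=g-g'$ as $(\bar g-\bar g')+(g-\bar g)-(g'-\bar g')$. The first term is bounded by 2 and has second moment at most $4r/h$. By Bernstein's maximal inequality, it contributes at most
$$C\Big(\sqrt{\frac{rd}{nh}}+\frac dn\Big)\le\varepsilon r+C_\varepsilon\frac d{nh}.$$
Where $J=1$, both labels have conditional probability at least $\frac14$. Hence $P(J|g-\bar g|)\le4Po_g\le4r$. Theorem 4.1, applied with $Z=(X,\sigma)$ to $\pm\sigma J(g-\bar g)$, bounds each of the other two contributions by $4\varepsilon r+C_\varepsilon R\bar\gamma_1$. ∎

### 6.4. Proof of Theorem 3.1

We may assume that the infimum is finite. Fix $g$ attaining it to within $t/(nh)$. For a large constant $K=K(\varepsilon)$, put
$$\Lambda=K\Big(\bar\kappa+\frac tn\Big),\qquad B=L(g)+\mathrm{pen}(g)+K\Big(\rho+\frac t{nh}\Big),\qquad R=\frac{2B}\Lambda.$$
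The hypothesis gives $\mathrm{pen}\ge\Lambda\|\cdot\|$, so $\|g\|\le R/2$. Apply Proposition 4.2, and apply Bernstein's inequality to $e_g$ using (6.4). If $K$ is large enough, then with probability at least $1-e^{-t}$,
$$L_n(g)\le L(g)+\varepsilon B,\qquad L_n(f)\ge(1-\varepsilon)L(f)-\varepsilon B\quad\text{for all }f\in\mathcal B(R).$$

On this event, the convex function $L_n+\Lambda\|\cdot\|$ is at most $(1+\varepsilon)B$ at both $g$ and $\hat g$. It is at least $(2-\varepsilon)B$ on the sphere of radius $R$. For $\varepsilon<\frac12$, the segment from $g$ to $\hat g$ cannot meet that sphere, so $\hat g\in\mathcal B(R)$. It follows that
$$(1-\varepsilon)L(\hat g)+\mathrm{pen}(\hat g)\le L_n(\hat g)+\mathrm{pen}(\hat g)+\varepsilon B\le(1+2\varepsilon)B.$$
Rescaling $\varepsilon$ finishes the proof. ∎

### 6.5. Proof of Theorem 3.2

Put $\beta=1/(2n\Lambda)$ and
$$A=L+\Lambda\|\cdot\|^2,\qquad A_n=L_n+\Lambda\|\cdot\|^2,\qquad A^*=\min A,\qquad m=\mathbb EA_n(\hat g)\le A^*.$$
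For any $d\ge0$ not exceeding the rank, let
$$\Xi=\omega(h)+\beta T_d+\frac dn\Big(\beta+\min\Big\{\frac1h,\frac\beta{h^2}\Big\}\Big).$$
We prove that $\mathbb EA(\hat g)\le(1+C\varepsilon)A^*+C_\varepsilon\Xi$. Setting (I) follows by taking $d=\#\{j:nh^2\lambda_j\ge1\}$. For setting (II), take the smaller of the given $d$ and $\#\{j:n\lambda_j\ge1\}$.

Below, "err" stands for a quantity of the form $C\varepsilon(\mathbb EA(\hat g)+A^*)+C_\varepsilon\Xi$.

*Step 1: leaving one point out.* Add an independent observation. For $i\le n+1$, write
$$z_i=Y_ik(X_i,\cdot),\qquad v_i(g)=1-\langle g,z_i\rangle,\qquad\ell_i=(v_i)_+.$$
Let $g^+$ minimize $\sum_{i\le n+1}\ell_i(g)+\|g\|^2/(2\beta)$. Let $g^{(i)}$ minimize the same expression without $\ell_i$, so that $\hat g=g^{(n+1)}$.

The optimality conditions give $g^+=\beta\sum_i\alpha_iz_i$ with $\alpha_i\in[0,1]$, where $\alpha_i=1$ if $v_i(g^+)>0$ and $\alpha_i=0$ if $v_i(g^+)<0$. Choose the vector $\alpha$ of least Euclidean norm, which preserves exchangeability. We claim that
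$$\|g^+-g^{(i)}\|\le\beta,\qquad\mathbb E\big[(1-\alpha_{n+1})\ell_{n+1}(\hat g)\big]\le2\beta\Big(\frac dn+T_d\Big).\tag{6.5}$$

Put $\delta_i=g^+-g^{(i)}$, $\Delta_i=\langle z_i,\delta_i\rangle$ and $a_j=\alpha_j(1-\alpha_j)$. If $\alpha'$ denotes multipliers for $g^{(i)}$, then
$$\|\delta_i\|^2/\beta=\alpha_i\Delta_i+\sum_{j\ne i}(\alpha_j-\alpha_j')\langle z_j,\delta_i\rangle.$$
Each term of the sum is nonpositive, by monotonicity of subgradients. If $0<\alpha_j<1$, then $v_j(g^+)=0$, so $\alpha_j'$ is 1 or 0 according as $\langle z_j,\delta_i\rangle$ is positive or negative. Hence
$$\|\delta_i\|^2/\beta+\sum_{j\ne i}a_j|\langle z_j,\delta_i\rangle|\le\alpha_i\Delta_i.$$
This gives $\|\delta_i\|\le\beta$ and $\Delta_i\ge0$. With $S=\sum_ja_j\,z_j\otimes z_j$, it then gives $\langle\delta_i,(\mathrm{Id}+S)\delta_i\rangle\le2\beta\alpha_i\Delta_i$. By Cauchy–Schwarz,
$$\Delta_i\le2\beta\alpha_i\langle z_i,(\mathrm{Id}+S)^{-1}z_i\rangle.$$
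If $\alpha_i<1$, then $\ell_i(g^{(i)})\le\Delta_i$. Therefore
$$\sum_i(1-\alpha_i)\ell_i(g^{(i)})\le2\beta\operatorname{tr}\big[S(\mathrm{Id}+S)^{-1}\big]\le2\beta\Big(d+\sum_i\|z_i-\Pi z_i\|^2\Big).$$
Taking expectations proves (6.5).

*Step 2: truncating the loss.* Let $b_1=\beta/(\varepsilon h)$ and $b_2=\beta/\varepsilon$. Write $e_g=f_g+r_g+2\varepsilon p_g$, where
$$\begin{aligned}
f_g&=(\chi-2\varepsilon h)(c_g\wedge b_1)+(1-2\varepsilon)(o_g\wedge b_2),\\
r_g&=\chi(c_g-b_1)_++(o_g-b_2)_+,\\
p_g&=h(c_g\wedge b_1)+o_g\wedge b_2.
\end{aligned}$$
If $x,x'\ge0$ and $|x-x'|\le2\beta\le b$, then $|(x'-b)_+-(x-b)_+|\le(2\beta/b)(x\wedge b)$. Thus
$$r_{g'}\le r_g+2\varepsilon p_g\qquad\text{whenever }\|g-g'\|\le2\beta.\tag{6.6}$$

Let $w=A+2\omega(h)$ and $V=8\min(2,b_1)/h+2b_2$. By (2.1), we have $Pp_g\le w(g)$, $|f_g|\le V$ and $Pf_g^2\le Vw(g)$. The function $f_g$ is 2-Lipschitz in $g(x)$. For fixed $u\in E_d$, symmetrization and contraction give
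$$\mathbb E\sup_{\Pi g=u}\big[(P-P_n)f_g-\varepsilon A(g)\big]\le\mathbb E\sup_{v\perp E_d}\big[4R_nv-\varepsilon\Lambda\|v\|^2\big]=\frac{8\beta T_d}\varepsilon.\tag{6.7}$$
By Lemma 6.1, for a suitable $C$ and $\theta=CV/(\varepsilon n)$, the variable
$$W(u)=\sup_{\Pi g=u}\big[(P-P_n)f_g-C\varepsilon w(g)\big]-\frac{C\beta T_d}\varepsilon$$
satisfies $\mathbb P(W(u)>\theta(1+x))\le e^{-x}$. Hence $\mathbb Ee^{W(u)/(2\theta)}\le4$. Note also that $\theta d\le C_\varepsilon\Xi$.

*Step 3: a perturbation of the SVM generalizes.* The function $\bar A(u)=\min_{\Pi g=u}A(g)$ is convex on $E_d$, and $\bar A(u)\ge\Lambda\|u\|^2$. Let $\pi$ have density proportional to $e^{-\bar A/\tau}$, where $\tau=\theta/\varepsilon$. Draw $u_0\sim\pi$ independently of the data, and let $g_0$ attain the minimum defining $\bar A(u_0)$.

For $u\in E_d$ and $0<s<1$, a change of variables and convexity give
$$0\le\mathrm{KL}\big(\mathrm{law}((1-s)u+su_0),\pi\big)\le d\log\frac1s+\frac{1-s}\tau\big(\bar A(u)-\mathbb EA(g_0)\big).\tag{6.8}$$
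Taking for $u$ the minimizer of $\bar A$ and letting $s\to1$, we find
$$\mathbb EA(g_0)\le A^*+\tau d\le A^*+C_\varepsilon\Xi.$$

Define $\tilde g=(1-\varepsilon)\hat g+\varepsilon g_0$. By convexity, $\varepsilon\,\mathbb Ew(\tilde g)\le\mathrm{err}$. If $d\ge1$, the entropy inequality and (6.8), applied conditionally on the data, give
$$\mathbb EW(\Pi\tilde g)\le2\theta\Big(\log4+d\log\frac1\varepsilon+\frac{\mathbb EA(\hat g)}\tau\Big)\le\mathrm{err}.$$
Thus $\mathbb E(P-P_n)f_{\tilde g}\le\mathrm{err}$. If $d=0$, the same conclusion follows directly from (6.7).

Next, $\|g^{(n+1)}-g^{(1)}\|\le2\beta$. Observation $n+1$ is a test point for $g^{(n+1)}$ and a training point for $g^{(1)}$. Evaluating (6.6) at this observation, for the perturbations of these two functions, yields
$$\mathbb EPr_{\tilde g}\le\mathbb EP_n(r_{\tilde g}+2\varepsilon p_{\tilde g}).$$
It follows that $\mathbb E(P-P_n)e_{\tilde g}\le\mathbb E(P-P_n)f_{\tilde g}+2\varepsilon\,\mathbb EPp_{\tilde g}\le\mathrm{err}$. By convexity of $A_n$,
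$$\mathbb EA(\tilde g)\le(1-\varepsilon)m+\mathrm{err}.\tag{6.9}$$

*Step 4: removing the perturbation.* If $\alpha_{n+1}>0$, then $v_{n+1}(\hat g)\ge v_{n+1}(g^+)\ge0$. So in all cases
$$\ell_{n+1}(\tilde g)\ge\alpha_{n+1}v_{n+1}(\tilde g)=(1-\varepsilon)\alpha_{n+1}\ell_{n+1}(\hat g)+\varepsilon\alpha_{n+1}v_{n+1}(g_0).\tag{6.10}$$
The optimality conditions give
$$\sum_i\alpha_iv_i(g_0)=\sum_i\ell_i(g^+)+\frac{\langle g^+,g^+-g_0\rangle}\beta\ge\sum_i\ell_i(g^+)+2n\Lambda\Big(\frac34\|g^+\|^2-\|g_0\|^2\Big).$$
Divide by $n+1$, and note that $3n/2\ge n+1$. The quantity $(n+1)^{-1}\sum_i\ell_i(g^+)+\Lambda\|g^+\|^2$ is an average of SVM objectives on samples of size $n$, each at least its own minimum. By exchangeability,
$$\mathbb E\big[\alpha_{n+1}v_{n+1}(g_0)\big]\ge P\ell(s^*)+m-2\,\mathbb EA(g_0).$$
Insert this and (6.5) in (6.10) to obtain
$$\mathbb EL(\tilde g)\ge(1-\varepsilon)\mathbb EL(\hat g)+\varepsilon m-\mathrm{err}.$$
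Also $\|\tilde g\|^2\ge(1-3\varepsilon)\|\hat g\|^2-\varepsilon\|g_0\|^2$. Hence $\mathbb EA(\tilde g)\ge\mathbb EA(\hat g)+\varepsilon m-\mathrm{err}$. Together with (6.9), this gives
$$\mathbb EA(\hat g)\le(1-2\varepsilon)m+\mathrm{err}\le A^*+\mathrm{err}.$$
Finally, $\mathbb EA(\hat g)$ is finite because $\Lambda\|\hat g\|^2\le1$. We can therefore absorb $C\varepsilon\,\mathbb EA(\hat g)$ into the left side. ∎

### 6.6. Proof of Theorem 3.3

Here $(\psi_j)$ is the canonical basis of $\ell^2$. To check that $\lambda_j\le\mu_j$ for all $j$, it suffices to show that $\mathbb E\langle f,X\rangle^2\le\sum_j\mu_jf_j^2$ for all $f$.

*Part* (i). For $2\le j\le n+1$, put
$$s_j=\tfrac12\sqrt{\min(1,n\mu_j)},\qquad w_j=\frac{Rs_j}{4\|s\|_2},\qquad\theta_j=w_js_j.$$
Let $a=2/R$. Given signs $\xi_j$, let $X$ equal $x_1=a\psi_1$ with probability $\frac12$, and
$$x_j=a(1-\xi_j\theta_j)\psi_1+s_j\psi_j$$
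with probability $1/(2n)$ each. Take $\eta\equiv\frac34$.

We have $a\le\frac12$ and $\sum_ja^2\theta_j^2\le\frac1{16}$. Hence $\|X\|\le1$ and
$$\mathbb E\langle f,X\rangle^2\le3\Big(a^2+\frac1{32n}\Big)f_1^2+\frac3{2n}\sum_js_j^2f_j^2\le\sum_j\mu_jf_j^2.$$
The function $\psi_1/a+\sum_j\xi_jw_j\psi_j$ lies in $\mathcal B(R)$ and equals 1 on the support. So the distribution belongs to $\mathcal P(\mu,R)$. Moreover, $L(g)\ge\frac14\mathbb E|g(X)-1|$ for every $g$.

Now draw the signs uniformly. Given the sample, the signs of the unobserved atoms remain uniform. The values of $\hat g$ at the two possible positions of $x_j$ differ by $2\theta_j|\hat g(x_1)|$. The conditional expectation of $4L(\hat g)$ is therefore at least
$$\tfrac12|\hat g(x_1)-1|+|\hat g(x_1)|\,U\ge\min(\tfrac12,U),\qquad U=\frac1{2n}\sum_{j\text{ unobserved}}\theta_j.$$
We have $U\le U_0:=R\sqrt{S_1}/(16n)$. Each of these atoms is unobserved with probability at least $\frac12$, so $\mathbb EU\ge U_0/2$. By concavity, $\mathbb E\min(\frac12,U)\ge\frac12\min(\frac12,U_0)$, which proves (i).

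*Part* (ii). Let $m_j=\min\{j,\log(1+n\mu_j)\}$. Let $S_3=\sum km_k$, the sum being over the powers of two $k$ with $m_k\ge100$. Since $m_j\le2m_k$ for $k\le j<2k$, and $S_1\ge1$,
$$n^2\bar\gamma_1^2\le CS,\qquad S:=\max(2S_1,S_2,S_3).$$

We construct a random vector $X'\perp\psi_1$ with two properties:

- $\|X'\|^2\le2$, and $\mathbb E\langle f,X'\rangle^2\le2\sum_j\mu_jf_j^2$ for all $f$.
- With probability at least $\frac13$ over the sample, there is $f\perp\psi_1$ with $\|f\|\le1$, $\langle f,X_i'\rangle\le0$ for all $i$, and *gain* $P\langle f,X'\rangle_+\ge c\sqrt S/n$.

This suffices. Take $X=(\sqrt{\mu_1}\psi_1+X')/2$ and $Y=1$. The function $g^*=2\psi_1/\sqrt{\mu_1}$ has zero risk and norm at most $R/2$, so the distribution belongs to $\mathcal P(\mu,R)$. Then $g=g^*-Rf/2$ has the required properties.

*Case $S=S_2$.* Put $T=S_2/n\le1$. Since $S_2\ge2S_1\ge2n^2\mu_{n+1}$, we have $n\mu_{n+1}\le T/2$. Let
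$$X'=\sqrt{T/n}\,\psi_2+\sqrt T\,\psi_J,\qquad\mathbb P(J=j)=\mu_j/T\quad(j>n+1).$$
The first property holds because $T/n\le\mu_2$. The function
$$f=\frac1{\sqrt2}\Big(\psi_2-\frac1{\sqrt n}\sum_{j\text{ observed}}\psi_j\Big)$$
vanishes on the sample. It equals $\sqrt{T/(2n)}$ on the unobserved atoms, whose total mass is at least $\frac12$.

In the other two cases we use disjoint blocks of coordinates, and place any remaining mass at zero. Suppose that, with probability at least $\frac12$, block $b$ supports a function $f_b$ of norm at most one that is nonpositive on the sample and has gain $a_b$. By Markov's inequality, with probability at least $\frac13$ the successful blocks carry at least a quarter of $\sum_ba_b^2$. The function
$$f=\Big(\sum_ba_b^2\Big)^{-1/2}\sum_{b\text{ successful}}a_bf_b$$
then has gain at least $\frac14(\sum_ba_b^2)^{1/2}$. It remains to arrange that $\sum_ba_b^2\ge cS/n^2$.

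*Case $S=2S_1$.* For $2\le j\le n+1$, put mass $1/(2n)$ at $2s_j\psi_j$. This atom is unobserved with probability at least $\frac12$, and then $\psi_j$ has gain $s_j/n$.

*Case $S=S_3$.* For each $k$ occurring in $S_3$, let $l=\lfloor m_k/2\rfloor$. Form $\lfloor k/(2l)\rfloor\ge k/(4l)$ blocks of $l$ coordinates within $(k/2,k]$. In each block take $N=\lfloor e^{l/16}\rfloor$ points $(1,u_i)$, where the $u_i\in\mathbb R^{l-1}$ are unit vectors with pairwise inner products at most $\frac12$. Such vectors exist by Hoeffding's inequality and a greedy choice among normalized sign vectors.

Give each point mass $p=(\log N)/(2n)$. A block then has mass $Np\le(e^l-1)/n\le\mu_k$. This gives the first property, and shows that the total mass is at most one.

The number $Z$ of unobserved points in a block satisfies $\mathbb EZ\ge Ne^{-2np}=1$ and $\mathbb EZ^2\le\mathbb EZ+(\mathbb EZ)^2$. Hence $\mathbb P(Z>0)\ge\frac12$. If $(1,u_i)$ is unobserved, then $f_b=\frac12(-\frac12,u_i)$ is nonpositive at all other points and has gain $p/4\ge cl/n$. Summing the squared gains over all blocks gives at least $cS_3/n^2$. ∎
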